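# The minimum distance of a primitive BCH code can exceed its Bose distance by a constant fraction of the length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng, Yang, Zhang, Yan and Xiong disproved Charpin's conjecture by finding primitive narrow-sense BCH codes of length $n$ whose minimum distance exceeds the Bose distance by about $n^{1/3}$. They asked whether the gap can grow faster, and how large it can be. We prove that over every fixed finite field, including $\mathbb F_2$, the largest gap is $\Theta(n)$. For $q\ge3$ we also determine the exact minimum distance of infinitely many codes with a linear gap.

## 1. Introduction

Let $q$ be a power of a prime $p$, and put $Q=q^m$ and $n=Q-1$. Let $\mathcal C(q,m,\delta)$ be the primitive narrow-sense BCH code of length $n$ and designed distance $\delta$. Write $d$ for its minimum distance and $d_B$ for its Bose distance, which is the largest designed distance defining the code. The BCH bound says that $d\ge d_B$.

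**Previous results.** Equality holds in many families [8, 10, 13, 14]. For long binary codes of fixed rate, $d/d_B\to1$ [2]. Kasami and Tokura [9] found codes with $d>d_B$, and Charpin [6] recorded the conjecture $d\le d_B+4$.

Zheng, Yang, Zhang, Yan and Xiong [15] disproved this conjecture. For $m\ge13$ they gave codes with $d-d_B\ge q^{\lfloor(m-1)/3\rfloor-1}$. Zheng [14] enlarged their family and determined its minimum distances exactly. These gaps come from weight divisibility and are $O(n^{1/3})$. To my knowledge they are the largest known. The conclusion of [15] asks whether the gap can grow faster, and what its largest value is at a given length.

**New results.** We answer the first question, and the second up to a constant factor.

**Theorem 1.** For every prime power $q$ there is $c_q>0$ such that, for all large $m$, some primitive narrow-sense BCH code of length $n=q^m-1$ has $d-d_B\ge c_qn$. Hence the largest gap is $\Theta_q(n)$, and $\limsup d/d_B>1$.

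This follows from a more precise statement.

**Theorem 2.** For each $q$ there is $k_0$ such that the following holds for $k\ge k_0$ and $m\ge2k$. Put $l=2k-1$. For each row of the table, $\mathcal C(q,m,\delta)$ has $d_B=\delta$ and $d\ge d^*$.

| | $\delta$ | $d^*$ |
|---|---|---|
| $q=2$ | $2^{m-2}-11\cdot2^{m-k}-1$ | $\delta+2^{m-k-1}$ |
| $q=4$ | $2\cdot4^{m-1}-5\cdot4^{m-k-1}-1$ | $n-2^{l-1}n/(2^l-1)$ |
| $q\ne2,4$ | $q^m-2q^{m-1}-q^{m-k}-1$ | $n-2q^{k-1}n/(q^k-1)$ |

In particular $d-d_B\ge q^{m-k}/5$. Moreover $d=d^*$ in the second row if $l\mid m$, and in the third row if $k\mid m$.

The constants $k_0$ and $c_q$ are effective, but I have not computed them. The best value of $c_q$ remains open.

**Method.** In Li's work [10], the digits of the coset leaders turn codewords into quadratic forms, and the rank and type of the form decide the weight. Our codewords can have unbounded algebraic degree, but a similar quadratic structure appears over a function field. For $q\ge3$ a codeword is a quadratic $cy^2+by+a$ in $y=x^{Q/q}$, with polynomial coefficients. In the main case, low weight forces its discriminant to be a constant multiple of $c$. For $q=2$ a similar quadratic equation governs the locator polynomial.

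The other tools have classical sources:

- The vanishing principle (P) below is in the spirit of Runge's method and of Rédei's work on lacunary polynomials [12].
- Lemma 5 uses an equation from the theory of minimal value set polynomials [11, 4], where Hasse derivatives also appear [5].
- Locator polynomials of weight near $2^{m-2}$ were studied in [1].
- The lift modulo 4 in §4.1 is Graeffe's method, as used in [7].

## 2. Reduction to polynomials

Call $f\in\mathbb F_Q[x]$ a *word* if $\deg f<n$ and $f(\mathbb F_Q)\subseteq\mathbb F_q$. We use these standard facts [3].

- $\mathcal C(q,m,\delta)$ consists of the evaluations on $\mathbb F_Q^*$ of the words of degree at most $n-\delta$. By translation invariance, $n-d$ is the largest number of zeros in $\mathbb F_Q$ of a nonzero such word.
- The set of exponents occurring in a word is closed under cyclic rotation of the $m$ base-$q$ digits.
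- $d_B=\delta$ exactly when $n-\delta$ is the largest of its rotations.

Put $Y=Q/q$. Let $D_0=3Q/4$ if $q=2$, and $D_0=2Y$ if $q\ge3$.

**Theorem 3.** For each $q$ there is $\epsilon>0$ with the following property. Let $f$ be a word of degree $D_0+\gamma$, where $1\le\gamma\le\epsilon Q$, with more than $D_0$ zeros in $\mathbb F_Q$.

If $q=2$, then $\gamma=(2^{-i}+2^{-j})(Q+O(\gamma))$ for some integers $i,j$.

If $q\ge3$, then one of the following holds:

1. $q$ is even, and $\frac12\deg f$ is an exponent of $f$.
2. $q$ is odd, and $\dfrac{2Y}{\nu+1}\le\gamma\le\dfrac{2(Q-\nu)}{q(\nu-1)}$ for some power $\nu>1$ of $q$.
3. $q\in\{3,4\}$, and $0.99\,q^{-j}\le(q-1)\gamma/Y\le1.01\,q^{-j}$ for some integer $j$.

*Proof of Theorem 2.* In the three rows, the digits of $n-\delta$ are
$$11\,0^{k-6}\,1011\,0^{m-k},\qquad 2\,0^{k-2}\,11\,0^{m-k-1},\qquad 2\,0^{k-2}\,1\,0^{m-k}.$$
Each is the largest of its rotations, so $d_B=\delta$.

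Suppose a nonzero word $f$ of degree at most $n-\delta$ has more than $n-d^*$ zeros. Then $\deg f>n-d^*$, and Theorem 3 applies when $k$ is large.

If $q=2$, then $10.5<\gamma/2^{m-k}\le11$. No sum of two powers of 2 lies strictly between 10 and 12, so this is impossible for large $k$.

Let $q\ge3$. Since $m\ge2k$, the ratio $(q-1)\gamma/Y$ lies in $(4,6]\cdot3^{-k}$ for $q=3$, and in $(3,3.75]\cdot4^{1-k}$ for $q=4$. This excludes case 3.

In case 2, the lower bound and $\gamma\le Y/q^{k-1}$ force $\nu\ge q^k$. The upper bound then gives $\deg f\le n-d^*$, a contradiction.

Consider case 1 with $q\ge8$. Both $\deg f$ and $\frac12\deg f$ have all digits at most 2, so $\frac12\deg f$ has only the digits 0 and 1. It is the largest of its rotations and begins with $1\,0^{k-1}$. Thus each 1 is followed cyclically by $k-1$ zeros, and $\frac12\deg f\le q^{k-1}n/(q^k-1)$. This is a contradiction.

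In case 1 with $q=4$, every *binary* rotation of $\deg f$ is an exponent of $f$. The binary expansion of $\deg f$ begins with $1\,0^{l-1}$, so likewise $\deg f\le2^{l-1}n/(2^l-1)$, a contradiction. This proves $d\ge d^*$.

The matching words come from subfields (compare [13, Theorem 6]). If $k\mid m$, the word $g=\mathrm{Tr}_{q^k/q}(x^{n/(q^k-1)})$ takes each nonzero value exactly $\deg g=q^{k-1}n/(q^k-1)$ times. Take $f=(g-1)(g-t)$ with $t\in\mathbb F_q\setminus\{0,1\}$. For $q=4$ and $l\mid m$, take $f=1+\mathrm{Tr}_{2^l/2}(x^{n/(2^l-1)})$. ∎

The rest of the paper proves Theorem 3.

## 3. Tools

Let $K=\overline{\mathbb F}_q$ and $L=x^Q-x$. Extend $\deg$ to $K((1/x))$ and to its algebraic closure. Implied constants depend only on $q$, and $\epsilon$ is sufficiently small. In particular $Q\ge1/\epsilon$ is divisible by every fixed power of $p$ that we need.

A rational function is a *near-polynomial* if its denominator has degree $O(\gamma)$. It is *small* if its numerator also has degree $O(\gamma)$.

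Each argument specifies a *unit*, which is a fixed positive multiple of $Q$. The *size* $\|G\|$ is $\deg G$ divided by the unit, and $[\alpha]$ denotes a term of size at most $\alpha$. **In statements about sizes we suppress errors $O(\gamma/Q)$. Statements about degrees are exact.** Only boundedly many operations are performed, so the errors are harmless. A nonzero small function has size 0. We use the following principle throughout.

> **(P)** A near-polynomial whose size is at most a fixed negative number is zero.

**Components.** Let $s$ be small with $s'\ne0$. Every rational $G$ is uniquely $\sum_{i<p}G_i^ps^i$ with rational $G_i$, which we call its *$s$-components*. Write $G_{ij}=(G_i)_j$, and so on.

For $s=x$ we have $\deg G_i\le(\deg G)/p$, and if $u$ and $uG$ are polynomials, then so is $uG_i$. The change of basis from $x$ to $s$ has small entries. Hence, for every $s$, we have $\|G_i\|\le\|G\|/p$, and taking components preserves near-polynomials and small functions.

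For $p=2$,
$$G'=s'G_1^2,\qquad(FG)_0=F_0G_0+sF_1G_1,\qquad(FG)_1=F_0G_1+F_1G_0.$$

**Lemma 4.** Fix $\kappa>0$ and integers $0<r<q^i$, and put $M=rQ/q^i$. Let $\Pi=\sum_{j\ge0}p_jx^{-j-1}$ satisfy $p_{M+j}^{q^i}=p_{r+q^ij}$ for $0\le j\le\kappa Q$. Suppose that
$$\deg(\Pi-V'/V-\rho'x^{-M})\le-M-\kappa Q,$$
where $V\neq0$ and $\rho$ are small and $\deg\rho<0$. Then $\rho'=0$.

*Proof.* Write $V'/V=\sum_t m_t/(x-t)$. Then $p_j=\sum m_tt^j$ for $j<M$. So for $j$ up to a fixed positive multiple of $Q$, the coefficient of $x^{-j-1}$ in $\rho'$ is
$$p_{M+j}-\sum m_tt^{M+j}=\sum\big((m_tt^r)^{1/q^i}-m_tt^M\big)t^j.$$
By (P), $\rho'$ is a $K$-linear combination of the functions $1/(x-t)$. A derivative has zero residues, so $\rho'=0$. ∎

The power sums of any subset of $\mathbb F_Q$ satisfy the hypothesis on the $p_j$.

For $p\nmid e$, let $\partial_j$ be the $j$-th Hasse derivative on $K((x^{-1/e}))$, given by $\partial_jx^r=\binom rjx^{r-j}$. It lowers degrees by at least $j$. If $\nu$ is a power of $p$, then $\partial_j(G^\nu)$ equals $(\partial_{j/\nu}G)^\nu$ when $\nu\mid j$, and is zero otherwise.

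**Lemma 5.** Let $g^q-g=LR$ in $K((x^{-1/e}))$. Let $\nu$ be a power of $p$ with $1<\nu<Q$, and let $R$ be a $\nu$-th power. If $Q+\deg\partial_\nu R\ge\deg g$ and $R\neq0$, then $\nu$ is a power of $q$, and $\nu\deg R=Q+\deg\partial_\nu R$.

*Proof.* For a power $j$ of $p$, put $R^{[j]}=R^j$ if $j$ is a power of $q$, and $R^{[j]}=0$ otherwise. We have $g'=R$, and $\partial_jg=\partial_j(g^q)$ for $1<j<\nu$. By induction, $\partial_jg=R^{[j]}$ for powers $j<\nu$ of $p$. Applying $\partial_\nu$ gives $L\,\partial_\nu R=R^{[\nu]}-\partial_\nu g$. Now compare degrees. ∎

**Lemma 6.** Let $p=2$, and use $s$-components. Let $e$ be a near-polynomial with $\|e\|=24$ and $\|e_1\|\le33/4$. Suppose that
$$e^2+ee_0+\iota se_1=R+\Omega^8,$$
where $\iota\in\{0,1\}$, $R$ is small and $\Omega$ is rational. Put $\xi=e_{00}$, $\eta=e_{01}$ and $\zeta=e_1+\xi\eta$. Then $\|\xi\|=6$, $\|\zeta\|\le3/4$, and
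$$\xi_1=\eta,\qquad(\zeta\eta+\iota e_{11})_0=\zeta+R_{01},\qquad\zeta(\xi+1)=s\eta^3,\qquad\zeta=R_1+\iota e_{10}.$$

*Proof.* We have $\|e_0\|=12$ and $e_0=\xi^2+s\eta^2$. Component 1 of the equation is $e_0\eta+e_1\xi+\iota e_{10}=R_1$. Hence $\eta=[9/4]$ and $\|\xi\|=6$. The same relation can be written
$$\zeta\xi+s\eta^3=R_1+\iota e_{10},\tag{3.1}$$
so $\zeta=[3/4]$.

Put $X=\zeta\eta+\iota e_{11}=[33/8]$. Component 0 of the equation is
$$e+\xi^3+sX=R_0+\Omega^4.\tag{3.2}$$
Component 1 of (3.2) is $\xi(\eta+\xi_1)=\zeta+X_0+R_{01}$. By (P), both sides vanish. This proves the first two identities.

Put $b=\xi_{00}+1$ and $g=\xi_{01}$. Component 01 of (3.2) is
$$\xi_0g+b\eta=X_{10}+R_{001}=[33/32].$$
Since $\|\xi_0\|=3$, we get $g=[3/4]$ and then $\|b\|=3/2$. Define
$$\zeta^*=\eta+bg=[9/4],\qquad\beta=b\zeta^*+sg^3=\xi_0g+b\eta+g=[33/32].$$
Using $\xi+1=b^4+s^2g^4+s\eta^2$ and expanding, we find
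$$\zeta^*(\xi+1)+s\eta^3=\beta\,(b^3+s\zeta^*g).\tag{3.3}$$
The last factor has size $9/2$. Adding (3.1) gives
$$(\zeta+\zeta^*)\xi+\zeta^*+R_1+\iota e_{10}=\beta\,(b^3+s\zeta^*g).$$
As $33/32+9/2<6$, principle (P) gives $\zeta=\zeta^*$. The left side is then $[33/8]$, so $\beta=0$ by (P). Equations (3.3) and (3.1) give the last two identities. ∎

## 4. The binary case

Subscripts denote $x$-components unless we say otherwise. The component $f_{i_1\dots i_r}$ collects the exponents congruent to $i_1+2i_2+\dots+2^{r-1}i_r$ modulo $2^r$. Rotating these digits to the top shows:

$$f_w=0\ \text{ if $w$ has length at most 7, ends in }11,\text{ and contains a third }1.\tag{4.1}$$

Let $T\subset\mathbb F_Q$ be the support of $f$. Its size is even and less than $Q/4$. Write $B=\prod_{t\in T}(x-t)=C^2+xu^2$. Interpolation gives $f=LB'/B$. Put $E=C/u$ and $Z=L/f=x+E^2$. Then
$$\deg Z=Q/4-\gamma,\qquad 2\deg u=|T|-\deg Z<\gamma.$$

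Differentiating $fZ=L$ gives $Z^2f'=Z+L$, that is, $Zf_1=E+x^{Q/2}$. Put $y=x^{Q/4}$, $c=f_{11}$ and $P=f_{10}$. The two components of this relation give $P=cE+E_1$ and
$$cZ+EE_1+E_0=y.\tag{4.2}$$
Thus $\deg c=\gamma$. By (4.1), $c=b^2$ and $b'=v^4$ for polynomials $b$ and $v$.

### 4.1. The polynomial $b$ is a square

Suppose $b'\ne0$. Use the unit $Q/192$, so that $\|y\|=48$.

By (4.2), $E=y^{1/2}/b+[18]$, and so $E_1=y^{1/4}v^2/b+[9]$. Substituting back gives $bE=y^{1/2}+y^{3/8}v/b+[33/2]$. Therefore
$$\pi:=\frac{(bE)'}{bE}=(v/b)'x^{-Q/32}+[-15/2],\qquad\frac{C'}C=\frac{(ub)'}{ub}+\pi.\tag{4.3}$$

**Step 1: $(v/b)'=0$.** Let $\hat t$ be the Teichmüller lift of $t$ to the Galois ring $GR(4,m)$. Write
$$\prod_{t\in T}\big(x-\widehat{t^{1/2}}\big)=\tilde C(x^2)+x\tilde u(x^2).$$
Then $\tilde B:=\prod_{t\in T}(x-\hat t)=\tilde C^2-x\tilde u^2$. Thus $\tilde C$ and $\tilde u$ lift $C$ and $u$, and $\deg\tilde u^2=2\deg u$ because we work modulo 4. It follows that $\tilde B'/\tilde B-2\tilde C'/\tilde C$ has degree at most $-\deg Z$.

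Write $C'/C=\sum p_jx^{-j-1}$. We have shown that $\sum_{t\in T}\hat t^{\,j}=2\hat p_j$ for $j\le\deg Z-2$. The fifth power of the Frobenius automorphism sends $\sum\hat t^{\,Q/32+j}$ to $\sum\hat t^{\,1+32j}$. Hence $p_{Q/32+j}^{32}=p_{1+32j}$ for $j\le Q/200$. Lemma 4 and (4.3) give $(v/b)'=0$, and so $\pi=[-15/2]$.

Put $\Psi=b/b'$. Then $\deg\Psi\ge1$ and $\Psi=x+\phi^2$ with $\phi$ small. Also $b=\Psi v^4$ and $v=\Psi v_1^2$, so
$$\deg c\ge10\deg\Psi.\tag{4.4}$$

**Step 2: $\phi$ is a square.** Write $\Psi=S/S'$ with $S$ a squarefree polynomial. Then $\phi=S_0/S_1$. So $S_1\phi_1$ is a polynomial, of degree at most $\deg S_1+\frac14\deg\Psi<\deg S$.

We have $b_{01}=\phi_1v$, so $(\phi_1v)'=0$ by (4.1). If $\phi_1\ne0$, then $\phi_1'/\phi_1=S'/S$. Thus $\phi_1$ has odd order at each root of $S$, and $S_1$ does not vanish there. This forces $S\mid S_1\phi_1$, which is impossible. Hence $\phi=\phi_0^2$.

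**Step 3: the contradiction.** Put
$$s=c^4\Psi^3,\qquad e=c^2\Psi(E+\phi),\qquad R=s+c^3\Psi^2\phi_0.$$
In this step, the components of $e,R,\xi,\eta,\zeta$ are $s$-components. Directly,
$$e_0=c\Psi E_1,\qquad e_1=(E_0+\phi_0+\phi E_1)/(c\Psi).$$
Multiplying (4.2) by $c^3\Psi^2=(\Psi v^3)^8$ gives
$$e^2+ee_0+se_1=R+(\Psi v^3y^{1/8})^8.$$
Moreover $e'=c^2(\Psi E\pi+\phi)=[33/2]$. So Lemma 6 applies with $\iota=1$, and $R_1^2=1+\phi_0'/c\neq0$.

The lemma gives $e_{10}=\zeta+R_1=[3/4]$. From $e_1=\zeta+\xi\eta$ and $\xi_1=\eta$ we also get
$$e_{10}^2=\zeta_0^2+\xi\eta_0^2+s\eta^3=\xi(\eta_0^2+\zeta)+\zeta+\zeta_0^2.$$
By (P), $\zeta=\eta_0^2$. Hence $e_{10}=0$ and $\zeta=R_1$. In particular $\eta_0$ is small and nonzero, and $\|\eta\|=2$.

Now $e_1=\zeta+\eta+s\eta^4/\zeta=s(\eta_1+\eta^2/\eta_0)^2$. The second identity of Lemma 6 becomes
$$\eta_{10}+\eta\,(1/\eta_0)_0=R_{01}.$$
By (P), $(1/\eta_0)_0=0$. Therefore $\eta_0'/\eta_0=s'/s=1/\Psi$.

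On the other hand, $\eta_0^4=1+\phi_0'/c$ and $\deg\phi_0\le\frac14\deg\Psi$. By (4.4), $\deg(\eta_0-1)<-2\deg\Psi$, so $\deg(\eta_0'/\eta_0)<-\deg\Psi$. This contradiction proves that $b=h^2$ for a polynomial $h$.

### 4.2. A quartic equation for $Z$

We have $P_1=bE_1+E_{11}$, and $P_{11}=0$ by (4.1). Hence $E_{11}'=bE_{11}^2$. If $E_{11}\ne0$, then $\deg E_{11}<-\gamma/2<-\deg u$. This is impossible because $uE_{11}$ is a polynomial. So $E_1=G^2$, where $G=E_{10}$.

The fourth power of (4.2) is
$$\mu Z^4+\lambda Z^2+Z=L,\qquad\lambda=G^8,\quad\mu=h^{16}.\tag{4.5}$$
Here $\deg\mu=4\gamma$, and $u^4\lambda$ is a polynomial. Put $\ell=\deg\lambda$. Let $\nu$ be the largest power of 2 such that $\lambda$ and $\mu$ are both $\nu$-th powers. Then $8\le\nu\le4\gamma$.

Suppose that $\ell>4\gamma/3$. For powers $j$ of 2, define
$$\beta(1)=1,\qquad\beta(2)=\lambda,\qquad\beta(j)=\lambda\beta(j/2)^2+\mu\beta(j/4)^4.$$
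Then $\deg\beta(j)=(j-1)\ell$. By (4.5), $\partial_jZ=\beta(j)$ for $j<\nu$, and
$$\partial_\nu Z=\beta(\nu)+Z^2\partial_\nu\lambda+Z^4\partial_\nu\mu.$$
Taking $j=\nu/2$ gives $(\nu/2-1)\ell\le\deg Z$, so $\deg\beta(\nu)<4\deg Z$. Thus $\partial_\nu\mu=0$, and so $\partial_\nu\lambda\ne0$. Writing $\lambda$ in lowest terms shows that $\deg\partial_\nu\lambda\ge-8\deg u$. We conclude that
$$\ell>\tfrac43\gamma\ \Longrightarrow\ (\nu/2-1)\ell\le Q/4\ \text{ and }\ \nu\ell=Q/2+O(\ell).\tag{4.6}$$

**Claim: $\ell\le Q/28$.** Suppose not, and use the unit $Q$. By (4.6), $\nu=8$, so $G'\ne0$.

Component 1 of (4.2) is $E_{01}=G^3+h^2$. Since $P_0=h^2E_0+G$, we get
$$P_{01}=hG^3+h^3+G_1.$$
As $P_{011}=0$, we have $G^2(hG)'=G_1'+h^2h'$. Both sides vanish by (P). Hence $h'\ne0$, and $G_1+h^3=\tau^2$ for a near-polynomial $\tau$.

By (4.1), $h_1=\sigma^2$ for a polynomial $\sigma$. With $\psi=h/h'$ we have $h=\psi\sigma^4$, $G=\psi G_1^2$ and $G_{11}=\psi\sigma^6$. Starting from $P_{10}=hG$ and $P_{01}=hG^3+\tau^2$, we compute
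$$P_{100}=\psi\sigma^2G_1,\qquad P_{1001}=\sigma\tau,$$
$$P_{010}=\psi^2\sigma^2G_1^3+\tau,\qquad P_{0101}=\psi^2\sigma^7G_1+\tau_1.$$
By (4.1), $P_{1001}$ and $P_{0101}$ have derivative zero. For the latter this says
$$\psi^2\sigma^6(\sigma'G_1+\sigma h^2h')=\tau_1'.$$
Here $\|\tau_1\|\le\frac14\|G_1\|$ and $\|G_1\|\ge1/448$, so $\sigma'=0$. Then $(\sigma\tau)'=0$ gives $\tau_1=0$, and hence $h'=0$. This contradiction proves the claim.

### 4.3. Conclusion

Choose a root $a\in K((x^{-1/3}))$ of $a^3+\lambda^2a+\mu=0$ as follows.

- If $\ell>4\gamma/3$, take the unique root of degree $4\gamma-2\ell$. It lies in $K((1/x))$, and the other two roots have degree $\ell$.
- Otherwise all roots have degree $4\gamma/3$. One of them lies in $K((x^{-1/3}))$, because a cubic extension is tame.

Put $H=a+\lambda$ and $\kappa=\max(\ell,4\gamma/3)\le Q/28$. Then $aH^2=\mu$ and $\deg H=\kappa$, so
$$4\gamma=\deg a+2\kappa.\tag{4.7}$$
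By (4.5), $g=a(Z+HZ^2)$ satisfies $g^2+g=La$. In particular $\deg g\le Q/2+O(\gamma)$.

Suppose $a$ is not constant. Let $\nu^*$ be the largest power of 2 such that $a$ is a $\nu^*$-th power. We claim that
$$1<\nu^*<Q,\qquad\deg\partial_{\nu^*}a\ge-8\kappa-O(\gamma).\tag{4.8}$$

Let $\bar\nu$ be the largest power of 2 such that $\lambda^2$ and $\mu$ are $\bar\nu$-th powers. The relation $a=\mu/(a^2+\lambda^2)$ shows inductively that $\nu^*\ge\bar\nu\ge16$.

If $a$ is rational, then $u^4a$ is integral over $K[x]$. It is therefore a polynomial, of degree $O(\gamma)$. Writing $a$ in lowest terms gives (4.8).

If $a$ is irrational, apply $\partial_{\bar\nu}$ to the cubic:
$$H^2\partial_{\bar\nu}a=a\,\partial_{\bar\nu}(\lambda^2)+\partial_{\bar\nu}\mu.$$
The right side is nonzero, so $\nu^*=\bar\nu\le4\gamma$. Its norm to $K(x)$ is a nonzero near-polynomial, and each of its at most three conjugates has degree at most $3\kappa$. So its degree is at least $-6\kappa-O(\gamma)$. This proves (4.8).

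Since $8\kappa\le2Q/7$, Lemma 5 applies and gives $\nu^*\deg a=Q+O(\kappa)$ with $\deg a>0$.

Thus $\deg a\ge0$ whether or not $a$ is constant, and (4.7) gives $\kappa\le2\gamma$. So $\deg a$ is either $0$ or $(Q+O(\gamma))/\nu^*$.

If $\ell\le4\gamma/3$, then $\gamma=(\frac12+\frac14)\deg a$. Otherwise $\gamma=\frac14\deg a+\frac12\ell$, and $\ell=(Q+O(\gamma))/(2\nu)$ by (4.6). This proves Theorem 3 for $q=2$. ∎

## 5. The case $q\ge3$

Put $y=x^Y$ and use the unit $Y$. Write $f=AU$, where $A=\prod(x-t)$ runs over the zeros $t\in\mathbb F_Q$ of $f$. Then $\deg U<\gamma$.

Expand $f$ in powers of $y$, with coefficients of degree less than $Y$. Since $f^q\equiv f\pmod L$,
$$f=cy^2+by+a=c^qx^2+b^qx+a^q.\tag{5.1}$$
Thus $\deg c=\gamma$ and $\max(\|a\|,\|b\|)=2/q$. Differentiating gives
$$b^q+2c^qx=c'y^2+b'y+a'.\tag{5.2}$$

Let $X_1,X_2$ be the roots of $cX^2+bX+a$, with $\deg X_1\ge\deg X_2$, and put $W=X_1-X_2$. We have $f'^2-4c^qf=(b^2-4ac)^q$. So $W=0$ would make every zero of $f$ multiple, which is impossible because $f$ has more than $\frac12\deg f$ distinct zeros. Also
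$$\deg X_1=\max\big(\deg b-\gamma,\ \tfrac12(\deg a-\gamma)\big),\qquad 1/q\le\|X_1\|\le2/q.$$

Define
$$\theta_i=\frac1{x-X_i^q}+\frac{X_i'}{y-X_i},\qquad\tau=X_1\theta_1+X_2\theta_2.$$
The logarithmic derivatives of the two forms in (5.1) give $\theta_1+\theta_2=c'/c$. Hence
$$\tau=X_2c'/c+W\theta_1.\tag{5.3}$$

On the other hand, direct summation gives
$$\tau=(b/c)'+yc'/c+(M-yf')/f,$$
where
$$M=c^q\big(X_1(x-X_2^q)+X_2(x-X_1^q)\big)=-c^{q-1}bx-a\big((cX_1)^{q-1}+(cX_2)^{q-1}\big)$$
is a polynomial.

Let $t\in\mathbb F_Q$ be a zero of $f$. If $c(t)\ne0$, the specialized roots are $y(t)$ and some $y^*$, and $y(t)^q=t$. At $t$ we then have $M=c^qy\,(t-y^{*q})=yf'$. If $c(t)=0$, then at $t$ we have $M=-ab^{q-1}=yb^q=yf'$. So $A\mid M-yf'$, and
$$U\big(\tau-(b/c)'-yc'/c\big)\in K[x].\tag{5.4}$$

### 5.1. The case $c'=0$

By (5.2), $\deg b\le Y/(q-1)$. Hence $\deg X_1\le Y/2-\gamma$. Differentiating the quadratic gives $cWX_1'=-(b'X_1+a')$, so $\deg(WX_1')<2\deg X_1$. By (5.3), $\deg\tau<-2\gamma$.

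But $cU\tau$ is a polynomial by (5.4), and $\deg(cU)<2\gamma$. Therefore $\tau=0$ and $\theta_1=\theta_2=0$. That is,
$$X_i'(X_i^q-x)=y-X_i\qquad(i=1,2).\tag{5.5}$$

It follows that $X_1'X_2'=c^{q-1}$. With $\xi=\|X_1\|$ we get $\|X_1'\|=1-q\xi\le0$ and $\|X_2'\|=q\xi-1$. Since $X_1X_2'=a'/c-X_1'X_2=[2/q]$, we obtain $(q+1)\xi\le1+2/q$.

Subtracting the two equations (5.5) gives
$$\frac{W'}W(x-X_1^q)=1+X_2'W^{q-1},\qquad\frac{W'}W(x-X_2^q)=1+X_1'W^{q-1}.\tag{5.6}$$
The function $W'/W$ is rational with simple poles. Multiplying the two equations shows that $(W'/W)^2f\in K[x,1/c]$. So its poles are zeros of $cU$, and it is a near-polynomial. By (5.6), its size is at most
$$\max\big(-q\xi,\ (q-1)\xi-1\big)\le-\frac2{q(q+1)}.$$
By (P), $W'=0$. Then $X_1'=X_2'=-W^{1-q}$, so $(cW^2)^{q-1}=1$. Thus
$$b^2-4ac=\kappa c\quad\text{for some }\kappa\in\mathbb F_q^*.$$

If $q$ is even, then $\deg b=\gamma/2$. So $Y+\gamma/2$ is an exponent of $f$, which is case 1.

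If $q$ is odd, put $g=(y-X_1)/W$ and $R=W^{-q}$, both in $K((x^{-1/2}))$. By (5.5), $g=(x-X_1^q)R$, so $g^q-g=LR$. Also $R^2=c^q/\kappa$ and $\deg g=Y+\gamma/2$.

Let $\nu$ be the largest power of $p$ such that $c^q$ is a $\nu$-th power. Then $q\le\nu\le q\gamma$, and $R$ is a $\nu$-th power. Moreover $2\kappa R\,\partial_\nu R=\partial_\nu(c^q)$ is a nonzero polynomial. Hence
$$-q\gamma/2\le\deg\partial_\nu R\le q\gamma/2-\nu.$$
By Lemma 5, $\nu$ is a power of $q$ and $\nu q\gamma/2=Q+\deg\partial_\nu R$. This is case 2.

### 5.2. The case $c'\ne0$: preparation

Put $\vartheta_1=2/q$ and $\vartheta_{i+1}=(1+\vartheta_i)/q$. This sequence is strictly decreasing. Equation (5.2) reads $b^q=c'y^2+b'y+[2/q]$. By induction, for each fixed $j$,
$$b=\sum_{i=1}^jh_iy^{\vartheta_i}+[\vartheta_{j+1}],\qquad h_0=c,\quad h_{i+1}^q=h_i'.$$
The $h_i$ are polynomials, because the blocks $h_i'y^{q\vartheta_{i+1}}$ of $b^q$ occupy disjoint ranges of exponents and so are $q$-th powers.

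Put
$$\pi=\frac{f'}f-\frac{c'}c=\frac{(b/c)'y+(a/c)'}{y^2+by/c+a/c}.$$
Then $A'/A=c'/c-U'/U+\pi$. Suppose $i\le6$ is the least index with $(h_i/c)'\ne0$. Then $\pi$ equals $(h_i/c)'y^{\vartheta_i-1}$ plus a term of smaller size, which contradicts Lemma 4. So $(h_i/c)'=0$ for all $i\le6$.

Put $\Psi=c/c'$ and $h=h_1$. We have shown that
$$h_i=\Psi h_{i+1}^q\quad(0\le i\le6),\qquad(b/c)'=[\vartheta_2],\qquad\pi=[\vartheta_2-1].\tag{5.7}$$
The numerator $c_*$ of $\Psi$ is squarefree. By (5.7), each of its roots has multiplicity at least $q^6$ in $c$. Hence
$$1\le\deg\Psi\le\deg c_*\le\gamma/q^6.\tag{5.8}$$
Finally, (5.1) gives $a^q=(c-xc')y^2+[1+2/q]$. So $c-xc'$ is a $q$-th power, and there is a small $r$ with
$$\Psi=x-r^q,\qquad a=-rb+[\vartheta_2].$$

### 5.3. The case $c'\ne0$ is impossible for $q\ge5$

Now $\|X_1\|=2/q$ and $\|X_2\|\le0$, so both roots lie in $K((1/x))$. Put $\Delta=X_2-r$. Then $\Delta=[\vartheta_2-2/q]$ has negative size. By (5.7), $X_1'=[\vartheta_2]$, so
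$$W\theta_1=[2/q+\vartheta_2-1]=[-8/25].$$
By (5.3), (5.4) and (P), $\tau=r/\Psi$. That is, $\Delta=-\Psi W\theta_1=[-8/25]$.

If $\Delta=0$, then $\theta_1=0$, so $X_1'$ has size $-1$. This contradicts (P), since $X_1=-b/c-r$ is then a near-polynomial.

Otherwise $c\Delta(X_1-r)=cr^2+br+a$ is a nonzero near-polynomial, so $\|\Delta\|\ge-2/q$. The equation $\theta_2-1/\Psi=-\theta_1$ reads
$$\frac{\Delta^q}{\Psi(\Psi-\Delta^q)}+[-1]=\frac{\Delta}{\Psi W}.$$
The right side has size at least $-4/q>-1$. Therefore $q\|\Delta\|=\|\Delta\|-2/q$, which gives $\|\Delta\|\ge-1/10$. This contradicts $\Delta=[-8/25]$.

### 5.4. The case $c'\ne0$ for $q=3,4$

We will show that
$$\Big|\deg(f\pi)-\frac Q{q-1}-\frac{q\gamma}{q-2}\Big|\le\deg\Psi.\tag{5.9}$$

First we check that (5.9) implies case 3. We have $c_*f\pi=c_*f'-(c_*/\Psi)f$, where $c_*/\Psi$ is a polynomial of degree less than $\deg c_*$. So $f$ has an exponent $v$ within $3\deg c_*$ of $Q/(q-1)+q\gamma/(q-2)$.

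By (5.8), $v>Q/(q-1)$, so the digits of $v$ begin with $1^j2$ for some $j\ge0$. The rotation starting at this 2 is at most $2Y+\gamma$. Hence
$$v-\frac Q{q-1}=q^{-j}\Big(\frac{q-2}{q-1}Y+O(\gamma)\Big).$$
By (5.8), $(q-1)\gamma/Y$ is within 1% of $(q-2)^2q^{-j-1}$. This is a power of $q$ for $q=3,4$, so case 3 holds.

To prove (5.9), put $Z=L/f$, which is a near-polynomial. By (5.1), $f^q=f+Lf'+L^2c^q$. Substituting $f=L/Z$ gives
$$L^{q-2}=c^qZ^q-Z^{q-2}Z'.\tag{5.10}$$

**The case $q=4$.** Use the unit $Q/48$. Put $s=c^8\Psi^3$ and $e=c^4\Psi Z$, and use $s$-components. Then $e_0=c^2\Psi\sqrt{Z'}$. Multiplying the square root of (5.10) by $c^6\Psi^2=(\Psi h^3)^8$ gives
$$e^2+ee_0=c^6\Psi^2x+(\Psi h^3x^{Q/8})^8.$$
We have $\|e\|=24$, and $e'/e=\pi+1/L=[-15/2]$ by (5.7). So Lemma 6 applies with $\iota=0$ and $R_1=1/c$. It gives
$$cs\eta^3=\xi+1,\qquad e_1=\xi\eta+1/c.$$
Now use $e'=se_1^2/\Psi$ and $4\deg\xi=\deg e=Q/2+3\gamma+\deg\Psi$. We find
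$$\deg\pi=\deg(e'/e)=2\gamma-\tfrac13\deg e.$$
Hence $\deg(f\pi)=Q/3+2\gamma-\frac13\deg\Psi$, which proves (5.9).

**The case $q=3$.** Use the unit $Y/18$ and $\Psi$-components. Let $z_0,z_1,z_2$ be the components of $Z$, and let $w_0,w_1,w_2$ be those of $z_2$. Since $L=(y-r)^3-\Psi$, equation (5.10) is equivalent to
$$z_1^2-z_0z_2=1,\qquad cZ+\Psi z_2^2=y+S,\qquad\text{where }S=z_0z_1-r.\tag{5.11}$$

Thus $Z=y/(\Psi h^3)+[12]$. So $z_0,z_1=[4]$ and $z_2=y^{1/3}/(\Psi h)+[4]$. Since $h/\Psi$ is a cube, $\|w_1\|=2$ and $w_0,w_2=[4/3]$. Put
$$I=w_1^2-w_0w_2,\qquad J=w_0^2-\Psi w_1w_2,\qquad F=w_0w_1-\Psi w_2^2.$$
Then $\|I\|=4$, and expansion gives $F^2=w_2z_2+IJ$.

Components 1 and 2 of the second equation in (5.11) are
$$hz_0+J=S_1,\qquad hz_1=F+S_2.$$
With the first equation in (5.11), these give in turn $z_1=[10/3]$, $z_0=[2/3]$, and $S_1,S_2,J=[4/3]$. Multiplying that first equation by $h^2$ gives
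$$h^2=(w_2-h^2z_0)z_2+IJ-FS_2+S_2^2.\tag{5.12}$$
As $\|z_2\|=6$, principle (P) gives $w_2=h^2z_0=[2/3]$.

Put
$$\alpha=J-w_2/h,\qquad\beta=S_2-w_0/(h\Psi),\qquad T=w_2\beta-w_0\alpha/\Psi.$$
Then $h^3(S+r)=w_2(F+S_2)=w_0^3/\Psi-\Psi w_2^3+T$. Components 1 and 2 of this identity give $\alpha=T_1/h-r_1$ and $\beta=T_2/h-r_2$. Hence
$$\|\beta\|\le\max\big(\tfrac13,\ \tfrac49+\tfrac13\|\alpha\|\big).$$
Equation (5.12) becomes
$$h^2=\frac J{(h\Psi)^2}+\alpha\Big(I-\frac{w_1}{h\Psi}\Big)-\beta(hz_1+\beta).\tag{5.13}$$
If $\alpha\ne0$, then $\alpha I$ has larger size than every other term. So $\alpha=0$, and therefore $J=hz_0$ and $\beta=[1/3]$.

Suppose $z_0=0$. Then $w_2=J=0$, so $w_0=F=0$ and $\pm h=hz_1=-r_2$. But $2r_2^3=r''$ and $3\deg r\le\deg\Psi$, so $\deg r_2<\deg\Psi\le\deg h$. This is a contradiction.

Thus $z_0\ne0$, and so $\|z_1\|\ge3$. By (5.13) and (P), $\beta=0$, and then $z_0=h^3\Psi^2=c\Psi$. Consequently
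$$2\deg z_1=\gamma+\deg\Psi+\deg z_2,\qquad3\deg z_2+2\deg\Psi=\deg Z=Y-\gamma.$$
Finally, $\pi=-1/L-(z_0^3-\Psi z_1^3)/(\Psi Z)$ has degree $3\deg z_1-\deg Z$. Hence $\deg(f\pi)=Q/2+3\gamma+\frac12\deg\Psi$, which proves (5.9).

This completes the proof of Theorem 3, and so of Theorems 1 and 2. ∎
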